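\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\eps{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp thresholds for variable exponent Sobolev embeddings]{Sharp thresholds for extremals of the critical Sobolev embedding with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the localized constant of the critical embedding $W^{1,p(x)}_0(\Omega)\hookrightarrow L^{q(x)}(\Omega)$ is the Aubin--Talenti constant, under an optimal continuity assumption on the exponents. We then give an optimal threshold for the existence of extremals that does not require $\sup p\le\inf q$. When $q\equiv p^*$, we obtain extremals from an interior maximum of $p$ and find the exact order of flatness at which this fails. These results answer two questions of Fern\'andez Bonder, Saintier and Silva.
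\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best constant
$$
S=S(p,q,\Omega)=\inf_{0\ne v\in W^{1,p(x)}_0(\Omega)}\frac{\|\nabla v\|_{L^{p(x)}(\Omega)}}{\|v\|_{L^{q(x)}(\Omega)}}
$$
and its extremals, that is, the functions that realize it. Throughout, $\Omega\subset\R^N$ is open and bounded, $N\ge2$, the exponents belong to $C(\overline\Omega)$, $p>1$ is log-H\"older continuous, and $1\le q\le p^*$. Here $p^*=Np/(N-p)$ where $p<N$, and $p^*=\infty$ elsewhere.

If $q$ stays away from $p^*$, or touches it slowly enough on a small set \cite{MOSS}, the embedding is compact and extremals exist. The noncompact case was studied by Fern\'andez Bonder, Saintier and Silva \cite{FBSS}. To describe their results and ours we use the following notation.
\begin{itemize}
\item $p^+$ and $p^-$ are the supremum and infimum of $p$ on $\Omega$, and $p^\pm_E$ are those on a set $E$. The same notation applies to $q$.
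\item The critical sets are $\B=\{x\in\overline\Omega\colon q(x)=p^*(x)\}$ and $\A=\B\cap\Omega$.
\item The localized constants and the critical constant are
$$
\overline S_x=\lim_{\eps\to0}S(p,q,\Omega\cap B_\eps(x)),\qquad \overline S=\inf_{x\in\A}\overline S_x.
$$
\item For a number $1<r<N$, $K_r$ is the best constant in $\|v\|_{L^{r^*}(\R^N)}\le K_r\|\nabla v\|_{L^r(\R^N)}$.
\item Condition (H) means that $p$ and $q$ have a modulus of continuity $\rho$ with $\rho(t)\log(1/t)\to0$ as $t\to0$.
\end{itemize}

Under (H) and $p^+\le q^-$, the main theorems of \cite{FBSS} state that
$$
S\le\overline S\le\inf_{p^-_\A\le r\le p^+_\A}K_r^{-1},
$$
and that an extremal exists if $S<\overline S$. That paper asks whether the second inequality is always an equality, and whether the first can be strict when $q\equiv p^*$. It proves $\overline S_x=K^{-1}_{p(x)}$ when $x$ is a local minimum of $p$ and a local maximum of $q$. The later existence results \cite{FBSS2,SS} work at such points; see also \cite{FBSS3} for an approach by $\Gamma$-convergence. If $q\equiv p^*$, this condition forces $p$ to be constant near $x$.

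Our first theorem settles the first question.

\begin{teo}\label{T1}
Assume (H) and $\A\ne\emptyset$. Then $\overline S_x=K^{-1}_{p(x)}$ for every $x\in\overline\A$, and
\begin{equation}\label{identity}
\overline S=\inf_{p^-_\A\le r\le p^+_\A}K_r^{-1}=\min\big\{K^{-1}_{p^-_\A},K^{-1}_{p^+_\A}\big\}.
\end{equation}
Conversely, let $\rho$ be a concave modulus of continuity with $\limsup_{t\to0}\rho(t)\log(1/t)>0$. Then on every $\Omega$ there are log-H\"older exponents $p$ and $q=p^*$, with modulus $\rho$, for which $\overline S<\inf_{p^-\le r\le p^+}K_r^{-1}$.
\end{teo}

Next we remove the hypothesis $p^+\le q^-$. For $\alpha>0$ and $0<\theta<1$ put
$$
M(\alpha,\theta)=\sup_{0\le m<1}\frac{1-m^\alpha}{(1-m)^\theta},
\qquad
\widehat S=\inf_{x\in\B}M\Big(\frac{p^+}{q^-},1-\frac{p(x)}N\Big)^{-1/p(x)}\,\overline S_x .
$$
Note that $M=1$ for $\alpha\le1$ and $1<M\le\alpha$ for $\alpha>1$. Critical points on $\partial\Omega$ are included, as in \cite{FBSS3}, because minimizing sequences may concentrate there.

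\begin{teo}\label{T2}
If $S<\widehat S$, then every minimizing sequence of unit $L^{q(x)}$ norm has a subsequence converging in $W^{1,p(x)}_0(\Omega)$ to an extremal.
\end{teo}

If (H) holds and $\B=\overline\A\neq\emptyset$, Theorem \ref{T1} makes $\widehat S$ explicit, and $\widehat S=\overline S$ exactly when $p^+\le q^-$. One might hope that $S<\overline S$ suffices for all exponents. It does not, and the factor involving $M$ cannot be improved.

\begin{teo}\label{T3}
Let $1<r<N$, $b\ge r$, $1\le d<r^*$ and $\sigma>M(b/d,1-r/N)^{-1/r}K_r^{-1}$. Every bounded open set containing $0$ has a dilate $\Omega$ carrying H\"older exponents with $p^+=b$, $q^-=d$, $\B=\{0\}$ and $p(0)=r$, such that
$$
\widehat S\le S<\sigma
$$
and no extremal exists. In particular, whenever $b>d$ this can happen with $S<\overline S$.
\end{teo}

We turn to the second question. The function $r\mapsto K_r^{-1}$ has a unique maximum point $r_N$, and $r_N<2N/(2N-1)$ (Lemma \ref{K}). The inequality $K^{-1}_{p^+}\le K^{-1}_{p^-}$ assumed below is automatic if $p^-\ge r_N$ or if $p^+\ge N/(N-1)$.

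\begin{teo}\label{T4}
Assume (H), $q\equiv p^*$ and $K^{-1}_{p^+}\le K^{-1}_{p^-}$. Let $x_0\in\Omega$ satisfy $p(x_0)=p^+$, and put $\varphi(x)=p^+-p(x_0+x)$ and $\beta=(N-p^+)/(p^+-1)$. Suppose that one of the following holds near the origin:
\begin{enumerate}
\item[(i)] $\varphi(x)=O(|x|^{\gamma_0})$ for some $\gamma_0>0$, and $\varphi(x)|x|^{-N-\gamma}$ is not integrable for some $\gamma<\beta$;
\item[(ii)] $\beta<N$ and $\varphi(x)=\Phi(x)+o(|x|^\beta)$, where $\Phi\not\equiv0$ is continuous and homogeneous of degree $\beta$.
\end{enumerate}
Then $S<\overline S$ and an extremal exists.
\end{teo}

No relation between $p^+$ and $q^-$ is needed here. The order $\beta$ is optimal:

\begin{teo}\label{T5}
Let $0\in\Omega$, $r_N<r<N$, $\gamma>(N-r)/(r-1)$, $p(x)=r-\eps|x|^\gamma$ and $q=p^*$. For all small $\eps>0$ we have $S=\overline S=K_r^{-1}$, and no extremal exists.
\end{teo}

Thus there is a critical dimension, as in the problem of Brezis and Nirenberg \cite{BN}. For $N\ge3$, $r_N<r<N$, $p=r-\eps|x|^2$, $q=p^*$ and small $\eps>0$, \emph{an extremal exists if and only if $N\ge3r-2$}. We do not decide the borderline case $\gamma=\beta\ge N$.

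\medskip

Theorem \ref{T1} rests on a change of unknown. Substitutions by a variable power of $|u|$ were used to prove the embedding for Lipschitz exponents \cite{ER}. We regularize the power at a scale that depends on the height of $u$, and this preserves the sharp constant. Theorem \ref{T2} extends the convexity argument of \cite{LPT,FBSS} and uses the Concentration--Compactness Theorem \cite{Lions,FBS,Fu}. Theorem \ref{T4} exploits the logarithmic term that a variable exponent produces in the energy of a bubble, a term that also appears in \cite{FBSS2,dORU}. Theorem \ref{T5} is proved by blow-up, in the spirit of \cite{Druet}, together with a remainder estimate of the type in \cite{BL2}.

\subsection*{Organization of the paper}
Section 2 contains preliminaries. In Section 3 we compute the localized constant. Section 4 proves Theorem \ref{T2}, and Section 5 shows its optimality. Section 6 treats the case $q\equiv p^*$.

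\section{Preliminaries}

We write $\int|u|^p$ for $\int_\Omega|u|^{p(x)}dx$, and $\|u\|_p=\inf\{t>0\colon\int|u/t|^p\le1\}$. A function is \emph{normalized} if $\|u\|_q=1$. The space $W^{1,p(x)}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$, and its elements are extended by zero. The letters $c,C$ denote positive constants that may change from line to line.

We use the following facts from \cite{DHHR}. The modular $\int|u|^p$ lies between $\|u\|_p^{p^-}$ and $\|u\|_p^{p^+}$. The norm $\|\nabla u\|_p$ is uniformly convex. The embedding into $L^{q(x)}(\Omega)$ is continuous, and it is compact if $\inf(p^*-q)>0$. For $q=p^*$ its norm is bounded in terms of $\Omega$, $p^+$ and the log-H\"older constant of $p$.

For $1<r<N$ let $r'=r/(r-1)$ and $\beta=(N-r)/(r-1)$. By \cite{Aubin,Talenti},
\begin{equation}\label{talenti}
K_r=\pi^{-1/2}N^{-1/r}\Big(\frac{r-1}{N-r}\Big)^{1-1/r}\Big(\frac{\Gamma(1+N/2)\Gamma(N)}{\Gamma(N/r)\Gamma(1+N-N/r)}\Big)^{1/N},
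\end{equation}
and $K_r$ is attained by $V(z)=c_1(1+c_2|z|^{r'})^{1-N/r}$. Every nonnegative extremal for $K_r$ is positive everywhere, by the strong maximum principle. At infinity, $V\sim c|z|^{-\beta}$ and $|\nabla V|^r\sim c|z|^{-N-\beta}$, and $V^{r^*-1}$ is integrable. Since $|\nabla V|^r$ is a multiple of $|z|^{r'}V^{r^*}$, we can and do choose $c_2$ so that
\begin{equation}\label{omega}
d\omega:=\frac{V^{r^*}dz}{\|V\|_{r^*}^{r^*}}\qquad\text{satisfies}\qquad |z|^{r'}d\omega=\frac{|\nabla V|^r dz}{\|\nabla V\|_r^r}.
\end{equation}
If $\int_{\R^N}V^{r^*}=\nu$, then $\int_{\R^N}|\nabla V/\sigma|^r$ equals
$$
e(r,\sigma,\nu):=(\sigma K_r)^{-r}\nu^{1-r/N}.
$$

\begin{lema}\label{K}
Let $f(s)=\log K^{-1}_{1/s}$ for $1/N<s<1$, and let $1<a\le b<N$.
\begin{enumerate}
\item[(a)] $f'$ is strictly decreasing and vanishes at a point $1/r_N$, with $r_N<2N/(2N-1)$.
\item[(b)] If $b\ge N/(N-1)$, then $f(1/a)\ge f(1/b)$.
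\item[(c)] If $b\ge a^*$, then $f(1/a)-f(1/b)\ge(1/a-1/b)\log(b/a^*)$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $A=Ns-1$, $B=N(1-s)$ and $g(t)=(\Gamma'/\Gamma)(t+1)-\log t$. Differentiating \eqref{talenti} gives
$$
f'(s)=\frac{N-1}{A}+g(A)-g(B).
$$
By standard properties of the digamma function, $g$ is decreasing, $0<g(t)<1/(2t)$, $g(0+)=\infty$ and $\int_0^1g=1$. So $f'$ is strictly decreasing, $f'(1-)=-\infty$, and
\begin{equation}\label{fprime}
f'(s)>1/s-g(B)>1-g(B).
\end{equation}
The last expression is positive at $B=1/2$, which proves (a). The increasing function $1-g$ has mean zero on $(0,1)$. Hence $\int_{B_1}^{B_2}(1-g)\ge0$ whenever $0\le B_1\le B_2$ and $B_2\ge1$, which proves (b).

For (c), put $s_0=1/b$ and $D=1/a^*-s_0$. For $s\le1/a^*$ we have $B\ge1+N(1/a^*-s)$. By (b) and \eqref{fprime},
$$
f(1/a)-f(s_0)\ge f(1/a^*)-f(s_0)\ge\log(1+D/s_0)-\tfrac1N\log(1+ND).
$$
Since $s\log(1+D/s)$ is nondecreasing in $s$ and $s_0>1/N$, the right side is at least $(1-s_0)\log(1+D/s_0)=(1-1/b)\log(b/a^*)$.
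\end{proof}

The following regularity results are needed only for Theorem \ref{T5}.

\begin{prop}\label{reg}
Let $D$ be a ball, and let $P,A$ be H\"older continuous on $\overline D$, with $1<P<N$ and $A>0$. Let $v$ be a weak solution of $-\operatorname{div}(A|\nabla v|^{P-2}\nabla v)=F$ in $D$.
\begin{enumerate}
\item[(a)] If $v\in W_0^{1,P(x)}(D)$ and $|F|\le C|v|^{P^*-1}$, then $v$ is bounded \cite[Theorem 3.1]{HKWZ}.
\item[(b)] If $v$ and $F$ are bounded, then $v\in C^{1,\alpha}_{\rm loc}(D)$. The exponent $\alpha$ and the interior estimates depend on $P,A,v,F$ only through the bounds just listed \cite{Fan}.
\end{enumerate}
\end{prop}

The local estimates in (b) hold up to a portion of a sphere on which $v$ vanishes, uniformly when the radius is bounded below. Indeed, inversion in the sphere is conformal, so the odd reflection of $v$ solves an equation of the same form, with $P$ and $A$ H\"older continuous across the sphere.

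\section{The value of the localized Sobolev constant}

The main step is a lower bound that is valid for all log-H\"older exponents.

\begin{prop}\label{lower}
Let $x_0\in\overline\Omega$ with $p(x_0)<N$, and put
$$
\ell=\limsup_{x,y\to x_0,\ x\ne y}\Big|\frac1{p(x)}-\frac1{p(y)}\Big|\log\frac1{|x-y|}.
$$
Then $\overline S_{x_0}\ge \exp(-N\ell)K^{-1}_{p(x_0)}$.
\end{prop}

\begin{proof}
Put $r=p(x_0)$ and fix $0<\vartheta<r^*/N$. Let $D=\Omega\cap B_\eps(x_0)$, $a=p^-_D$ and $h=p^*/a^*$. The terms $o(1)$ below refer to $\eps\to0$ and are uniform in all other variables. On $\overline D$ we have $1\le h\le1+o(1)$ and
$$
|h(x)-h(y)|\log(1/|x-y|)\le r^*\ell+o(1).
$$
For $\tau\ge1$ define
$$
h_\tau(x)=\min_{y\in\overline D}\{h(y)+\tau^\vartheta|x-y|\}.
$$
This function is $\tau^\vartheta$-Lipschitz, and $1\le h_\tau\le h$. For small $\eps$, a minimizing $y$ satisfies $|x-y|\le\tau^{-\vartheta}$. Therefore
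\begin{equation}\label{htau}
0\le(h-h_\tau)\log\tau\le r^*\ell/\vartheta+o(1).
\end{equation}

Take $u\in C_c^\infty(D)$ with $\int|u|^{p^*}=1$, put $\sigma=\|\nabla u\|_p$, and define
$$
v(x)=\int_1^{\max\{1,|u(x)|\}}\tau^{h_\tau(x)-1}\,d\tau .
$$
Then $v$ is Lipschitz and has compact support. By \eqref{htau}, $v\ge(\exp(-r^*\ell/\vartheta)-o(1))(|u|^h-1)_+$. Since $\||u|^h\|_{a^*}=1$, we get
\begin{equation}\label{vlower}
\|v\|_{a^*}\ge\exp(-r^*\ell/\vartheta)-o(1).
\end{equation}
On the other hand, almost everywhere,
$$
|\nabla v|\le|u|^{h-1}|\nabla u|+|u|^{h+\vartheta}\log_+|u|.
$$
We have $(h-1)a=p^*(1-a/p)$, so Young's inequality gives
$$
\int_D\big(|u|^{h-1}|\nabla u/\sigma|\big)^a\le\int_D\Big(1-\frac ap\Big)|u|^{p^*}+\int_D\frac ap|\nabla u/\sigma|^p\le1+o(1).
$$
Moreover $(h+\vartheta)a\to(1+\vartheta)r<r^*$. Hence, for some $\delta>0$ and $C$ independent of $\eps$ and $u$,
$$
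\int_D\big(|u|^{h+\vartheta}\log_+|u|\big)^a\le C\int_D|u|^{(1-\delta)p^*}\le C|D|^\delta .
$$
Thus $\|\nabla v\|_a\le(1+o(1))\sigma+o(1)$. The classical Sobolev inequality and \eqref{vlower} now give $\sigma\ge \exp(-r^*\ell/\vartheta)K_r^{-1}-o(1)$. Finally $\|u\|_q\le1+|D|$, because $|u|^q\le1+|u|^{p^*}$. Let $\eps\to0$ and then $\vartheta\to r^*/N$.
\end{proof}

The upper bound comes from rescaling, as in \cite[Lemma 4.1]{FBSS}. Let $y_k\to x_0\in\A$, $r=p(x_0)$ and $\lambda_k\to0$. Suppose that
$$
\lambda_k^{N/p(y_k+\lambda_kz)-N/r}\quad\text{and}\quad\lambda_k^{N/q(y_k+\lambda_kz)-N/r^*}
$$
both converge locally uniformly to $w(z)$. Given $\phi\in C_c^\infty(\R^N)$, set $\phi_k(x)=\lambda_k^{-N/r^*}\phi((x-y_k)/\lambda_k)$. A change of variables shows that, for every $\sigma>0$,
\begin{equation}\label{rescale}
\int|\nabla\phi_k/\sigma|^p\to\int_{\R^N}|w\nabla\phi/\sigma|^r,\qquad
\int|\phi_k/\sigma|^q\to\int_{\R^N}|w\phi/\sigma|^{r^*}.
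\end{equation}
In particular $\overline S_{x_0}\le\|w\nabla\phi\|_r/\|w\phi\|_{r^*}$.

\begin{proof}[Proof of Theorem \ref{T1}]
Under (H), Proposition \ref{lower} applies with $\ell=0$, and \eqref{rescale} applies with $y_k=x_0$ and $w=1$. Hence $\overline S_x=K^{-1}_{p(x)}$ on $\A$. The upper bound passes to $\overline\A$, since $\overline S_x\le\liminf_{y\to x}\overline S_y$ by domain monotonicity. By Lemma \ref{K}(a), the minimum of $K_r^{-1}$ on a compact interval is attained at an endpoint. This gives \eqref{identity}.

For the converse, fix $x_0\in\Omega$ and $1<r<N$. Choose $\lambda_k\le4^{-k}$ with $\rho(\lambda_k)\log(1/\lambda_k)\ge c$. Put $y_k=x_0+2^{-k}e_1$, $\zeta(z)=(1-|z|)_+$ and
$$
\frac1{p(x)}=\frac1r-\kappa\sum_{k\ge k_0}\frac{\zeta((x-y_k)/\lambda_k)}{\log(1/\lambda_k)}.
$$
For large $k_0$ the summands have disjoint supports. The $k$-th has modulus of continuity $\min\{1,t/\lambda_k\}/\log(1/\lambda_k)$. This is at most $C/\log(1/t)$ for $t\le1/2$, and at most $C\rho(t)$ by concavity. So for small $\kappa>0$, both $p$ and $p^*$ are log-H\"older and have modulus $\rho$.

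Now \eqref{rescale} holds with $w=\exp(N\kappa\zeta)$. By density, $\overline S_{x_0}\le Q(\kappa):=\|w\nabla V\|_r/\|wV\|_{r^*}$. We have $Q(0)=K_r^{-1}$ and, by \eqref{omega},
$$
(\log Q)'(0)=N\int\zeta(z)(|z|^{r'}-1)\,d\omega<0.
$$
Fix a small $\kappa$ with $Q(\kappa)<K_r^{-1}$. Since $p^\pm\to r$ as $k_0\to\infty$, any large $k_0$ gives the example.
\end{proof}

\section{Existence of extremals}

We first describe the loss of compactness. The argument is that of \cite{Lions,FBS,Fu,FBSS}, carried out on $\overline\Omega$.

\begin{prop}\label{CC}
Let $u_n\rightharpoonup u$ be a normalized minimizing sequence, and let $m=\int|u|^q$. If $m=1$, then $u_n\to u$ in $W_0^{1,p(x)}(\Omega)$ and $u$ is an extremal. If $m<1$, then there is $x\in\B$ such that
\begin{equation}\label{split}
(\overline S_x/S)^{p(x)}(1-m)^{1-p(x)/N}\le1-\int|\nabla u/S|^p\le1-m^{p^+/q^-}.
\end{equation}
\end{prop}

\begin{proof}
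We have $1\ge\|\nabla u/S\|_p\ge\|u\|_q\ge m^{1/q^-}$. This gives the second inequality in \eqref{split}. With uniform convexity, it also settles the case $m=1$.

Let $m<1$. Along a subsequence, $u_n\to u$ a.e.\ and in $L^{p(x)}$, while $|u_n-u|^q\rightharpoonup\nu$ and $|\nabla u_n/S|^p\rightharpoonup\mu$ as measures on $\overline\Omega$. Then $\mu(\overline\Omega)=1$ and $\mu\ge|\nabla u/S|^p\,dx$. The Brezis--Lieb lemma \cite{BL}, whose proof applies to bounded variable exponents, gives $\nu(\overline\Omega)=1-m$. By the compactness of subcritical embeddings, $\nu$ is carried by $\B$.

Let $B$ be a ball and $\phi\in C_c^\infty(B)$. Applying the Sobolev inequality to $\phi(u_n-u)$ and passing to the limit, we get
\begin{equation}\label{RH}
S(p,q,\Omega\cap B)\|\phi\|_{L^{q(x)}_\nu}\le S\|\phi\|_{L^{p(x)}_\mu}+\|\phi\nabla u\|_p\le2S\|\phi\|_{L^{p(x)}_\mu}.
\end{equation}
If $B$ is small and centered in $\B$, then $\kappa=q^-_{\Omega\cap B}/p^+_{\Omega\cap B}>1$, and \eqref{RH} implies $\nu(E)\le C\mu(E)^\kappa$ for Borel sets $E\subset B$. So $\nu$ is purely atomic: $\nu=\sum_i\nu_i\delta_{x_i}$ with $x_i\in\B$.

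Put $\theta_i=1-p(x_i)/N=p(x_i)/q(x_i)$. Shrinking $B$ to $x_i$ in the first inequality of \eqref{RH}, with $0\le\phi\le1=\phi(x_i)$, gives $\mu(\{x_i\})\ge(\overline S_{x_i}/S)^{p(x_i)}\nu_i^{\theta_i}$. Since $\theta_i<1$,
$$
1-\int|\nabla u/S|^p\ge\sum_i\mu(\{x_i\})\ge\sum_i\frac{\nu_i}{1-m}\,(\overline S_{x_i}/S)^{p(x_i)}(1-m)^{\theta_i}.
$$
The weights $\nu_i/(1-m)$ add up to $1$, so some $x_i$ satisfies \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Pass to a weakly convergent subsequence. If $m<1$, then \eqref{split} gives $(\overline S_x/S)^{p(x)}\le M(p^+/q^-,1-p(x)/N)$, and so $S\ge\widehat S$. Hence $m=1$.
\end{proof}

In the next two sections we need to attach a bubble to a given function. The convexity inequality of \cite{DS} does this with no error term.

\begin{lema}\label{glue}
Let $u\in W_0^{1,p(x)}(\Omega)$ and $\nu\ge0$ satisfy $\int|u|^q+\nu\ge1$.
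\begin{enumerate}
\item[(a)] Let $B\subset\Omega$ be a ball with $p^+_B\le q^-_B$, and let $U\in W_0^{1,p(x)}(B)$ satisfy $\int|U|^q\ge\nu$. Then $\int|\nabla u/S|^p+\int|\nabla U/S|^p\ge1$.
\item[(b)] If (H) holds and $x\in\A$, then $\int|\nabla u/S|^p+e(p(x),S,\nu)\ge1$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $k=p_B^+$ and $w=(|u|^k+|U|^k)^{1/k}\in W_0^{1,p(x)}(\Omega)$. Outside $B$ we have $w=|u|$. In $B$, since $p\le k\le q$,
$$
w^q\ge|u|^q+|U|^q,\qquad|\nabla w|^p\le(|\nabla u|^k+|\nabla U|^k)^{p/k}\le|\nabla u|^p+|\nabla U|^p.
$$
Thus $\|\nabla w/S\|_p\ge\|w\|_q\ge1$, and (a) follows. For (b), let $r=p(x)$ and apply (a) to the functions $\phi_k$ of \eqref{rescale}, centered at $x$. Then take the infimum over all $\phi$ with $\int_{\R^N}|\phi|^{r^*}>\nu$.
\end{proof}

\section{Optimality of the threshold $\widehat S$}

Theorem \ref{T3} follows from the fact that extremals cannot concentrate when $q$ has a sharp enough peak.

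\begin{prop}\label{equi}
Let $0\in\Omega$, $1<r<N$ and $b\ge r$. There is $\gamma=\gamma(N,r,b)\in(0,1]$ with the following property. Fix $c_0>0$ and consider all pairs $(p,q)$ that satisfy (H) and
$$
r=p(0)\le p\le b,\qquad q(0)=r^*,\qquad q(x)\le r^*-c_0\min\{1,|x|^\gamma\}.
$$
Then the functions $|u|^q$, where $u$ is a normalized extremal for such a pair, form an equi-integrable family.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T3}]
The constant $S(b,d,\Omega)$ scales with the nonzero power $N/b-1-N/d$. So after a dilation we may assume $S(b,d,\Omega)=\sigma$. With $\gamma$ from Proposition \ref{equi}, let
\begin{equation}\label{peak}
p_\eps=r+(b-r)\min\{1,|x|/\eps\},\qquad q_\eps=r^*-(r^*-d)\min\{1,(|x|/\eps)^\gamma\},
\end{equation}
and let $S_\eps$ be the corresponding constant. By the hypothesis on $\sigma$, there is $m\in[0,1)$ with $m^{b/d}+e(r,\sigma,1-m)<1$. Hence there are $\phi\in C_c^\infty(\Omega)$ and $\sigma'<\sigma$ such that
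$$
\int|\phi|^d>m,\qquad\int|\nabla\phi/\sigma'|^b+e(r,\sigma',1-m)<1.
$$
For small $\eps$ these inequalities persist with $q_\eps,p_\eps$ in place of $d,b$. Lemma \ref{glue}(b) then gives $S_\eps<\sigma'$.

Suppose that normalized extremals $u_\eps$ exist along a sequence $\eps\to0$. They are bounded in $W_0^{1,r}(\Omega)$, so a subsequence converges in $L^d$ to some $u$. By Proposition \ref{equi}, $\int_{B_\eps}|u_\eps|^{q_\eps}\to0$, and so $\|u\|_d=1$. Lower semicontinuity away from the origin gives $\|\nabla u\|_b\le\sigma'$. Also $u\in W_0^{1,b}(\Omega)$, because $u_\eps$ is bounded in this space after being cut off near $0$. This contradicts $S(b,d,\Omega)=\sigma$. So for small $\eps$ there is no extremal, and $S_\eps\ge\widehat S$ by Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
We may assume $u\ge0$. Note that $S\le K_r^{-1}$. If $\Psi$ is piecewise linear and $\Psi(0)=0$, the Lagrange multiplier rule on the span of $u$ and $\Psi(u)$ gives
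\begin{equation}\label{EL}
\int p|\nabla u/S|^p\Psi'(u)=\Lambda\int q\,u^{q-1}\Psi(u),\qquad\Lambda=\frac{\int p|\nabla u/S|^p}{\int q\,u^q}\le b.
\end{equation}
For $j\ge0$ set
$$
L_j=\{2^j<u\le2^{j+1}\},\qquad m_j=\int_{L_j}u^q,\qquad a_j=\sum_{i\ge j}2^{j-i}m_i.
$$
Then $\sum_j a_j\le2$ and $a_j=m_j+a_{j+1}/2$. Both $|\{u>2^j\}|$ and $2^j\int_{\{u>2^j\}}u^{q-1}$ are at most $a_j$.

\emph{Step 1: decay between levels.} Take $\Psi(t)=\min\{(t-2^j)_+,2^j\}$ in \eqref{EL}. Since $t^r\le1+t^p$, we get $\int|\nabla\Psi(u)|^r\le Ca_j$. By the classical Sobolev inequality,
$$
m_{j+1}\le2^{(j+2)r^*}|L_{j+1}|\le Ca_j^{r^*/r}.
$$
So there is $\eta=\eta(N,r,b)\in(0,1)$ such that $a_j\le\eta$ implies $a_{j+1}\le a_j/4+a_{j+2}/2$. Call $j$ \emph{good} if $a_j\le\eta$, and \emph{bad} otherwise. There are at most $2/\eta$ bad indices. Induction on $k$ shows that
\begin{equation}\label{decay}
a_j\le(3/4)^k\quad\text{if $j\ge k$ and $j-k,\dots,j+k$ are all good.}
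\end{equation}
Let $n$ be the last bad index, with $n=0$ if there is none. By \eqref{decay}, $m_j\le(3/4)^{j-n-1}$ for $j>n$. It therefore suffices to bound $n$ in terms of $N,r,b,c_0$.

\emph{Step 2: removing the top of $u$.} Suppose that $n$ is large. Then $m_n=a_n-a_{n+1}/2>\eta/2$. Below $n$ there is a run of at least $\eta n/4$ consecutive good indices. So by \eqref{decay} there is $j<n$ with $a_j\le C2^{-\gamma_1n}$, where $\gamma_1>0$ depends only on $\eta$. Fix $\gamma\in(0,1]$ with $\gamma r^*/N<\gamma_1$.

Put $v=\min\{u,2^j\}$, $w=u-v$ and $\nu=1-\int v^q$. Then $0\le\nu\le\int_{\{u>2^j\}}u^q$. On $\{u>2^j\}$ we have
$$
w^{r^*}\ge u^q(1-2^j/u)^{r^*}\big(1+(r^*-q)\log u\big).
$$
Bernoulli's inequality, together with $1-2^j/u\ge1/2$ on $L_n$, gives
$$
\int w^{r^*}\ge\nu-r^*a_j+c\int_{L_n}(r^*-q)u^q.
$$
If $t=c\,2^{-nr^*/N}$ with $c$ small, then $\int_{L_n\cap B_t(0)}u^q\le\eta/4$. So the last integral in the display is at least $c_0t^\gamma\eta/4$. For large $n$ this dominates $a_j$, and $\int w^{r^*}\ge\nu+c\,2^{-\gamma nr^*/N}$. Since $\nu\le1$ and $SK_r\le1$, the classical Sobolev inequality yields
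$$
\int|\nabla w/S|^p\ge\int|\nabla w/S|^r-a_j\ge e(r,S,\nu)+c\,2^{-\gamma nr^*/N}-a_j>e(r,S,\nu).
$$
Hence $1=\int|\nabla v/S|^p+\int|\nabla w/S|^p>\int|\nabla v/S|^p+e(r,S,\nu)$. This contradicts Lemma \ref{glue}(b).
\end{proof}

\begin{remark}
The pointwise inequality $p<q$ cannot replace $p^+\le q^-$ either. Let $r<d<b<r^*$ and let $\Omega$ be a ball centered at $0$. Take smooth exponents with $r\le p\le b$ and $p<q_0\le(b+r^*)/2$, such that $(p,q_0)=(r,d)$ near $0$ and $p=b$ near $\partial\Omega$. If the ball is small, H\"older's inequality gives $S(p,q_0,\Omega)>K_r^{-1}$. Replace $q_0$ by the exponent $q_\eps$ of \eqref{peak} inside $B_\eps(0)$. By Proposition \ref{equi}, normalized extremals would satisfy $\|u_\eps\|_{q_0}\ge1-o(1)$ and $\|\nabla u_\eps\|_p\le K_r^{-1}$. So there are none for small $\eps$.

Nevertheless $S<\overline S$. To see this, take $\phi\in C_c^\infty(\Omega)$ equal to $1$ wherever $p\ne b$. As $t\to0$ we have $\int|t\nabla\phi|^p=O(t^b)$ and $\int|t\phi|^q\ge ct^d$. So Lemma \ref{glue}(b), applied to $t\phi$, excludes $S=K_r^{-1}$.
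\end{remark}

\section{On the strict inequality $S<\overline S$ when $q\equiv p^*$}

\subsection{Proof of Theorem \ref{T4}}
The local part of the proof is the following estimate.

\begin{prop}\label{test}
Under the assumptions of Theorem \ref{T4}, let $\sigma,\nu>0$ and let $B\subset\Omega$ be a ball centered at $x_0$. Then there is $U\in W_0^{1,p(x)}(B)$ with $\int|U|^q=\nu$ and $\int|\nabla U/\sigma|^p<e(p^+,\sigma,\nu)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T1}, $\overline S=K^{-1}_{p^+}$. Proposition \ref{test} with $\sigma=\overline S$ and $\nu=1$ gives $S<\overline S$.

Suppose that $m<1$ in Proposition \ref{CC}. Put $\nu=1-m$ and $\alpha=\max\{1,p^+/q^-\}$. By \eqref{split} and Theorem \ref{T1}, there is $a\in[p^-,p^+]$ with
\begin{equation}\label{split2}
e(a,S,\nu)\le1-\int|\nabla u/S|^p\le\alpha\nu.
\end{equation}
We claim that $e(p^+,S,\nu)\le e(a,S,\nu)$. Put $s_0=1/p^+$. The inequality
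$$
f(s)-f(s_0)\ge(s-s_0)\log\alpha
$$
holds at $s=1/p^-$, by hypothesis if $\alpha=1$ and by Lemma \ref{K}(c) otherwise. By concavity it holds at $s=1/a$. Let $G(s)=\log(e(1/s,S,\nu)/\nu)$. Then $sG(s)-f(s)$ does not depend on $s$, and $G(1/a)\le\log\alpha$. So for $s=1/a$,
$$
s_0G(s_0)=sG(s)-(f(s)-f(s_0))\le sG(s)-(s-s_0)G(s)=s_0G(s).
$$
This proves the claim. Now \eqref{split2} and Proposition \ref{test}, with $\sigma=S$ and $B$ small, contradict Lemma \ref{glue}(a). Hence $m=1$ and an extremal exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
Assume $x_0=0$ and put $r=p^+$. Let $\psi=1/p-1/r=1/q-1/r^*=\varphi/(rp)$ in $B$, and $\psi=0$ outside $B$. In case (ii) put $\gamma_0=\beta$. Take $V$ as in \eqref{omega}, with $\int_{\R^N}V^{r^*}=\nu$.

For small $\lambda$ let $l=\log(1/\lambda)$ and $\psi_\lambda(z)=\psi(\lambda z)$. We shall choose $R=R(\lambda)\ge\lambda^{1/2}$ with $lR^{\gamma_0}\to0$. Put $L=R/\lambda$, let $V_L$ be the value of $V$ on $|z|=L$, and define
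$$
U_\lambda(x)=\lambda^{-N/r^*}(V(x/\lambda)-V_L)_+.
$$
Set $X=Nl+r\log|\nabla V/\sigma|$ and $Y=Nl+r^*\log V$. Changing variables, with $p$ and $q$ evaluated at $\lambda z$ on the right, we find
\begin{align*}
\int|\nabla U_\lambda/\sigma|^p&=e(r,\sigma,\nu)\int_{B_L}\exp(-p\psi_\lambda X)|z|^{r'}d\omega,\\
\int U_\lambda^q&=\nu\int_{B_L}\exp(-q\psi_\lambda Y)(1-V_L/V)^q\,d\omega.
\end{align*}
We have $|X|+|Y|\le C(l+|\log|z||)$, so $\psi_\lambda X$ and $\psi_\lambda Y$ tend to $0$ uniformly on $B_L$. Also $\int(V_L/V)\,d\omega$ and $\int_{|z|>L}(1+|z|^{r'})\,d\omega$ are $O(L^{-\beta})$. Put
$$
I=\int_{B_L}\psi_\lambda\,(l+|\log|z||)(1+|z|^{r'})\,d\omega=o(1).
$$
Expanding the exponentials, we see that $\int(tU_\lambda)^q=\nu$ for some $t=1+\int_{B_L}\psi_\lambda Y\,d\omega+o(I)+O(L^{-\beta})$. For this $t$,
\begin{equation}\label{expansion}
\frac{\int|t\nabla U_\lambda/\sigma|^p}{e(r,\sigma,\nu)}=1-r\int_{B_L}\psi_\lambda\,(X|z|^{r'}-Y)\,d\omega+o(I)+O(L^{-\beta}).
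\end{equation}
We must show that this is less than $1$ for some small $\lambda$.

\emph{Case (i).} Necessarily $\gamma\ge\gamma_0$. Take $R=\lambda^\delta$, with $0<\delta\le1/2$ and $(1-\delta)\beta>\gamma$. For all $\lambda>0$ put
$$
D(\lambda)=\int\psi_\lambda\,(|z|^{r'}-1)\,d\omega,\qquad J(\lambda)=\int\psi_\lambda\,(1+|\log|z||)(1+|z|^{r'})\,d\omega.
$$
Suppose that \eqref{expansion} is at least $1$ for all small $\lambda$. Dividing by $l$, and using that $D$ is bounded, we obtain for every $\eta>0$
\begin{equation}\label{D}
D(\lambda)\le\eta J(\lambda)+C_\eta\min\{1,\lambda^{(1-\delta)\beta}\}\qquad\text{for all }\lambda>0.
\end{equation}
Let $\gamma_1=\gamma_0/2$ and $W_k(\lambda)=\min\{\lambda^{-\gamma},k\lambda^{-\gamma_1}\}$. Let $\bar\psi(s)$ be the mean of $\psi$ on $|x|=s$. The numbers $Z_k=\int_0^\infty\bar\psi(s)W_k(s)\,ds/s$ are finite, and $Z_k\to\infty$ by (i).

The quotient $W_k(s/|z|)/W_k(s)$ lies between $|z|^{\gamma_1}$ and $|z|^\gamma$. Since $\int(|z|^{r'}-1)\,d\omega=0$, it follows that
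$$
\int W_k(s/|z|)(|z|^{r'}-1)\,d\omega\ge W_k(s)\int(|z|^{\gamma_1}-1)(|z|^{r'}-1)\,d\omega=cW_k(s),
$$
with $c>0$. By Fubini's theorem, $\int_0^\infty DW_k\,d\lambda/\lambda\ge cZ_k$. In the same way, since $\gamma<\beta$, we get $\int_0^\infty JW_k\,d\lambda/\lambda\le CZ_k$. Integrating \eqref{D} against $W_k\,d\lambda/\lambda$, with $\eta$ small, shows that $Z_k$ is bounded. This is a contradiction.

\emph{Case (ii).} Take $R^\beta=l^{-3/2}$. Then $\log L=(1+o(1))l$, $L^{-\beta}=\lambda^\beta l^{3/2}$, $I=O(\lambda^\beta l^2)$ and $\int_{B_L}\psi_\lambda Y\,d\omega=O(\lambda^\beta l)$. For $|z|\ge1$ we have $X=Nl-(N+\beta)\log|z|+O(1)$. The density of $|z|^{r'}d\omega$ is asymptotic to $c|z|^{-N-\beta}$, and $\Phi\ge0$ has positive spherical mean. Integrating in $s=\log|z|$, we get
\begin{align*}
\int_{B_L}\psi_\lambda X|z|^{r'}d\omega&=c\lambda^\beta\int_0^l(Nl-(N+\beta)s)\,ds+o(\lambda^\beta l^2)\\
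&=\Big(c\,\frac{N-\beta}2+o(1)\Big)\lambda^\beta l^2,
\end{align*}
with $c>0$. Since $\beta<N$, \eqref{expansion} is less than $1$ for small $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}
For small $\eps$ we have $p^+<q^-$ and $\widehat S=\overline S=K_r^{-1}$. It suffices to prove that there is no extremal when $\Omega$ is a ball centered at $0$. Theorem \ref{T2} then gives $S=K_r^{-1}$ on the ball. By monotonicity the same holds on every open subset containing $0$, and an extremal there would be an extremal on the ball.

Suppose that normalized extremals $u\ge0$ exist on the ball along a sequence $\eps\to0$. We omit the index and pass to subsequences freely. We may assume $S\to S_0\in(0,K_r^{-1}]$. The function $u$ solves
$$
-\operatorname{div}(pS^{-p}|\nabla u|^{p-2}\nabla u)=\Lambda q\,u^{q-1},
$$
where $\Lambda$ is given by the formula in \eqref{EL}, so that $\Lambda\to r/r^*$. By Proposition \ref{reg}, $u\in C^1(\overline\Omega)$. Put $\beta=(N-r)/(r-1)$ and $\gamma'=\min\{\gamma,1\}$.

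We use the following rescaling repeatedly. Suppose that $\xi\in\Omega$ and $H,\varrho>0$ satisfy
\begin{equation}\label{adm}
\varrho\le\min\{C,H^{-q(\xi)/N}\},\qquad\varrho^{\gamma'}|\log H|\le C,\qquad u\le CH\ \text{in }B_\varrho(\xi).
\end{equation}
The second condition is automatic if $\varrho=H^{-q(\xi)/N}\le C$. With $P=p(\xi+\varrho z)$ and $Q=P^*$, the function $v(z)=u(\xi+\varrho z)/H$ solves
\begin{equation}\label{scaled}
-\operatorname{div}\big(PS^{-P}(H/\varrho)^{P-p(\xi)}|\nabla v|^{P-2}\nabla v\big)=\Lambda QH^{Q-q(\xi)}\big(\varrho H^{q(\xi)/N}\big)^{p(\xi)}v^{Q-1}.
\end{equation}
By \eqref{adm}, Proposition \ref{reg}(b) and its boundary version apply in $B_1$ with uniform constants. Consequently
\begin{equation}\label{lip}
|\nabla u(\xi)|\le CH/\varrho,\qquad\text{and}\qquad u\ge H/2\ \text{in }B_{c\varrho}(\xi)\ \text{ if }u(\xi)=H.
\end{equation}

\emph{Step 1: concentration.} Let $T=\max u=u(y)$ and $\lambda=T^{-q(y)/N}$. The normalization gives $T\ge c$. By the estimates for \eqref{scaled}, the functions $u(y+\lambda z)/T$ converge locally uniformly to a function $V_0$ with $V_0(0)=1$. The convergence is $C^1_{\rm loc}$ in the limit domain, which is a ball, a half-space or $\R^N$. There $-\Delta_rV_0=S_0^rV_0^{r^*-1}$, and $V_0$ vanishes elsewhere. By Fatou's lemma, $\nabla V_0\in L^r(\R^N)$ and $m=\int_{\R^N}V_0^{r^*}\le1$. Testing the equation with $V_0$ gives
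$$
K_r^{-r}m^{r/r^*}\le\int_{\R^N}|\nabla V_0|^r=S_0^rm\le K_r^{-r}m.
$$
Hence $m=1$ and $V_0$ is an extremal for $K_r$. So $V_0>0$ on $\R^N$, and $\lambda\to0$. Since no mass is lost in the limit, for every $\eta>0$ there is $L$ such that, for small $\eps$,
\begin{equation}\label{tight}
\int_{\{|x-y|>L\lambda\}}u^q+\int_{\{u<T/L\}}u^q\le\eta.
\end{equation}
Also $T=\lambda^{-(N-r)/r+o(1)}$. Taking $H=T$ and $\varrho=T^{-q(\xi)/N}$ in \eqref{lip} shows that $|\nabla u|\le\lambda^{-C}$ in $\Omega$. From now on $l=\log(1/\lambda)$, and a factor $\lambda^{o(1)}$ absorbs constants and powers of $l$.

\emph{Step 2: level sets.} Put $J=\int u^{q-1}$ and $\kappa=q^-/p^+=r^*/r+o(1)$. Testing the equation with $\min\{u,t\}$, and then using the Sobolev inequality, gives
\begin{equation}\label{levels}
\int_{\{u\le t\}}|\nabla u/S|^p\le CtJ,\qquad\int\min\{u,t\}^q\le C(tJ)^\kappa\qquad(t>0).
\end{equation}
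In particular $\int_{\{t/2<u\le t\}}u^{q-1}\le CJ(tJ)^{\kappa-1}$. Summing over dyadic values of $t$, we find $c_1>0$ with $\int_{\{u\le c_1/J\}}u^{q-1}\le J/2$. Therefore
$$
\frac J2\le\int_{\{u>c_1/J\}}u^{q-1}\le\frac J{c_1}\int_{\{u<T/L\}}u^q+\frac LT.
$$
Taking $\eta=c_1/4$ in \eqref{tight}, we conclude that $J\le C/T$.

\emph{Step 3: pointwise decay.} We claim that
\begin{equation}\label{pointwise}
|x-y|^\beta u(x)\le T\lambda^{\beta+o(1)}=\lambda^{\beta/r+o(1)}\qquad\text{in }\Omega.
\end{equation}
Let $\xi$ maximize the left side, and put $s=|\xi-y|$ and $H=u(\xi)$. We may assume $s^\beta H>T\lambda^\beta$. Then $\lambda^C\le H\le T$, and $u\le2^\beta H$ in $B_{s/2}(\xi)$.

If $H^{-q(\xi)/N}\le s/2$, use \eqref{lip} with $\varrho=H^{-q(\xi)/N}$. It gives $\int_{B_{s/2}(\xi)}u^q\ge c$. So $s\le C\lambda$ by \eqref{tight}, and the claim follows. Otherwise use \eqref{lip} with $\varrho=s/(2l^{1/\gamma'})$. Together with Step 2, it gives
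$$
s^N\le\lambda^{o(1)}|\{u\ge H/2\}|\le\lambda^{o(1)}H^{-r^*}(H/T)^{r^*/r}=\lambda^{N+o(1)}(T/H)^{N/\beta},
$$
which is again \eqref{pointwise}.

By \eqref{levels} and \eqref{pointwise}, the integral of $|\nabla u/S|^p+u^q$ over $\{|x-y|>s\}$ is at most $\lambda^{o(1)}(\lambda/s)^\beta$, for every $s>0$. Fix a small $\delta>0$ and put $E=\Omega\cap B_{\lambda^\delta}(y)$. Since $\gamma>\beta$, integration in $s$ gives
\begin{equation}\label{moment}
\int_E|x-y|^\gamma\big(|\nabla u/S|^p+u^q\big)\le\lambda^{\beta+\delta(\gamma-\beta)+o(1)}.
\end{equation}
For $\xi\in\Omega\setminus E$, \eqref{pointwise} shows that \eqref{adm} holds with $\varrho=\lambda^\delta/2$ and $H=\lambda^{\beta/r-2\beta\delta}$. If $\delta$ is small enough, \eqref{lip} and $r^*>r$ imply
\begin{equation}\label{far}
\sup_{\Omega\setminus E}|\nabla u|\to0,\qquad\int_{\Omega\setminus E}u^q\le C\lambda^{\beta+\delta}.
\end{equation}

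\emph{Step 4: freezing the exponent.} Put $a=p(y)$ and $\tau=r-a=\eps|y|^\gamma$. For $0<\eta<1$ we have $\big||x|^\gamma-|y|^\gamma\big|\le\eta|y|^\gamma+C\eta^{-\gamma}|x-y|^\gamma$. Taking $\eta=l^{-2}$ gives
\begin{equation}\label{osc}
l\,(|p(x)-a|+|q(x)-a^*|)\le o(1)\tau+\lambda^{o(1)}|x-y|^\gamma,
\end{equation}
which tends to $0$ uniformly on $E$. Moreover, if $0\le t\le\lambda^{-C}$, $P_1,P_2\ge1$ and $l|P_1-P_2|\le1$, then
$$
|t^{P_1}-t^{P_2}|\le Cl|P_1-P_2|\,t^{P_2}+\lambda^{\beta+1},
$$
as one sees by treating $t\le\lambda^{\beta+1}$ separately. Put $\delta_1=\frac\delta2\min\{1,\gamma-\beta\}$, and let $\mathcal E$ denote any quantity of size $o(1)\tau+O(\lambda^{\beta+\delta_1})$. From \eqref{moment} and \eqref{osc},
$$
\int_E\big||\nabla u/S|^a-|\nabla u/S|^p\big|+\int_E|u^{a^*}-u^q|\le\mathcal E.
$$
Outside $E$ we use \eqref{far}, together with the inequality $t^a\le t^p+\tau t^a\log(1/t)$, which holds for $0<t\le1$ because $p\le a+\tau$. Altogether,
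\begin{equation}\label{frozen}
\int|\nabla u/S|^a\le1+\mathcal E,\qquad\int u^{a^*}\ge1-\mathcal E.
\end{equation}

\emph{Step 5: conclusion.} Fix $\chi\in C_c^\infty(\R^N)$ with $\chi\ge0$ and $\chi=1$ on $\Omega$. Put $h=\lambda^{\beta/r+\delta_1/2}$ and $w=u+h\chi$. Since $u\le T$,
$$
\int_{\R^N}|\nabla w|^a\le\int|\nabla u|^a+Ch^a,\qquad\int_{\R^N}w^{a^*}\ge(1+h/T)\int u^{a^*}.
$$
Here $h/T=\lambda^{\beta+\delta_1/2+o(1)}$, which dominates both $h^a=\lambda^{\beta+r\delta_1/2+o(1)}$ and $\lambda^{\beta+\delta_1}$. The classical Sobolev inequality for $w$, together with \eqref{frozen} and $S\le K_r^{-1}$, now gives
$$
K_a^{-1}\le K_r^{-1}\big(1+o(1)\tau-ch/T\big).
$$
On the other hand, $r>r_N$, so Lemma \ref{K}(a) gives $K_a^{-1}\ge K_r^{-1}(1+c\tau)$. These two inequalities are incompatible for small $\eps$, and Theorem \ref{T5} is proved. \qed

\end{document}
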